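# A direct proof of the $C^0$-rigidity of the Poisson bracket

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entov and Polterovich proved that $\max\{F,G\}$ is lower semicontinuous in the uniform norm on every symplectic manifold. The known proofs deduce this from deep theorems of Hofer geometry. We give a short proof that quotes no theorem of symplectic topology. It consists of one application of Stokes' formula, elementary a priori estimates, and the fact that a compact one-manifold cannot have exactly one boundary point. It also yields Buhovsky's sharp rate $\varepsilon^{2/3}$.

## 1. Introduction

Let $(M^{2n},\omega)$ be any symplectic manifold, open or closed. Define $X_H$ by $\omega(X_H,\cdot)=dH$, and put $\{F,G\}=dF(X_G)=\omega(X_F,X_G)$. The opposite sign convention only interchanges $F$ and $G$. We write $\|\cdot\|$ for the uniform norm and $\|\cdot\|_p$ for the $L^p$ norm.

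**Theorem.** *Let $F,G\in C_c^\infty(M)$. There are $C,\varepsilon_0>0$ such that, whenever $0<\varepsilon\le\varepsilon_0$ and $F',G'\in C_c^\infty(M)$ satisfy $\|F'-F\|,\|G'-G\|\le\varepsilon$,*
$$\max\{F',G'\}\ \ge\ \max\{F,G\}-C\varepsilon^{2/3}.$$
*Consequently*
$$\max\{F,G\}=\liminf_{F',G'\xrightarrow{C^0}F,G}\max\{F',G'\}.$$

The equality follows from the inequality, since $F'=F$, $G'=G$ is allowed. It is the main theorem of [EP1].

### Previous proofs

Cardin and Viterbo [CV] discovered the phenomenon, and Zapolsky [Za] proved the semicontinuity of $\|\{F,G\}\|$ on surfaces. To my knowledge there are two proofs for general $M$.

* Entov and Polterovich [EP1] use McDuff's theorem [M1, M2] that short autonomous Hamiltonian paths minimize the positive Hofer length.
* Buhovsky [B] shows that a drop in the bracket would displace a fixed open set with arbitrarily small energy, contradicting the energy–capacity inequality of Lalonde and McDuff [LM]. He also found the exponent $2/3$ and proved it sharp. The rate was reproved by Hofer geometry in [EP2].

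Buhovsky's proof is the simpler one, and it remains the method in use; see [PR, Chapter 2] and the recent paper [Zh]. His deduction takes less than a page, because the difficulty lies in the quoted positivity of displacement energy. On a general manifold, [LM] proves this by a construction of symplectic embeddings together with a non-squeezing theorem for $M\times B^2$, which rests on Gromov's theory of holomorphic curves. For tame manifolds one can use Lagrangian Gromov–Floer theory instead [Ch, Oh].

### What is new

The statement is known; the proof is new. We write an equation for maps $u:S^2\to M$ that involves $(F',G')$ on the northern cap and $(F,G)$, with reversed orientation, on the southern cap. With a small parameter $r$, the energy of a solution is
$$r^2\Big(\text{northern average of }\{F',G'\}\circ u\ -\ \text{southern average of }\{F,G\}\circ u\Big)+O(r\varepsilon).$$
The theorem expresses the fact that this energy is nonnegative. The energy is also small. This keeps the southern cap near a prescribed point and makes the existence of solutions easy to prove.

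The simplification is that the deep input is removed. The equation is of Cauchy–Riemann type, but we need no Gromov compactness, bubbling analysis, removal of singularities, monotonicity lemma, generic almost complex structures or boundary conditions. Hamiltonian flows, Hofer's metric, displacement energy and non-squeezing do not appear. Nothing is assumed about $M$ at infinity.

Several techniques are borrowed. Continuation from a constant solution is due to Gromov [G], and the parity argument to Smale [Sm]. The energy identity is that of a Hamiltonian connection [MS, Chapter 8]. Working at small energy follows [Ch, Oh]. The two estimates in Section 4 are in the style of Wente [W] and Sacks–Uhlenbeck [SU]. All of these steps are proved below.

### Background used

We use the implicit function theorem, Sard's theorem, the Sobolev and Rellich embeddings, the Poincaré and Wirtinger inequalities, and three textbook facts on the round sphere $S^2$.

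* **(A)** If $w\in L^p$ and $\Delta w\in W^{k,p}$, with $1<p<\infty$, then $w\in W^{k+2,p}$. Also $\|w\|_{W^{2,2}}\le C(\|\Delta w\|_2+\|w\|_2)$.
* **(B)** $\|w\|_4^2\le C\|w\|_2\|w\|_{W^{1,2}}$. This is the Sobolev inequality $W^{1,1}\subset L^2$ applied to $|w|^2$.
* **(C)** The linear operator $\bar\partial:W^{1,4}(S^2,\mathbb C)\to L^4(\Lambda^{0,1}S^2)$ is onto, and its kernel consists of the constants.

## 2. The equation

Put $h=\{F,G\}$, $m=\max h$ and $m'=\max\{F',G'\}$. Choose $x_0$ with $h(x_0)=m$. Let $K=\operatorname{supp}F\cup\operatorname{supp}G\cup\{x_0\}$, and fix a relatively compact open set $U\supset K$. If $M$ is closed, take $U=M$.

We may assume that $F',G'$ are supported in $K$. Indeed, choose a smooth $\varphi:\mathbb R\to\mathbb R$ that vanishes on $[-\varepsilon,\varepsilon]$, has derivative in $[0,1]$, and satisfies $|\varphi(t)-t|\le2\varepsilon$. Then $\varphi\circ F'$ and $\varphi\circ G'$ are supported in $K$ and are $3\varepsilon$-close to $F$ and $G$. Their bracket is $\{F',G'\}$ times a function with values in $[0,1]$. It is therefore at most $m'$, since $m'\ge0$ (evaluate at a critical point of $F'$).

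We may also assume $m'\le m$. Write $\varepsilon=\delta^3$, with $\delta\le 1$.

**The target.** Fix an $\omega$-compatible almost complex structure $J$ and a proper smooth embedding $M\subset\mathbb R^N$. Lengths of vectors are Euclidean; over $\overline U$, the quantities $\omega(v,Jv)$ and $|v|^2$ are comparable. Let $\Pi$ be the orthogonal projection of $\mathbb R^N$ onto $T_{x_0}M$. By the tubular neighbourhood theorem there is $\rho>0$ such that
$$\operatorname{dist}(y,M)=|y-x_0|\quad\text{whenever }\ \Pi(y-x_0)=0\ \text{ and }\ |y-x_0|<\rho. \tag{1}$$

**The sphere.** Let $S^2\subset\mathbb R^3$ be the unit sphere, with complex structure $j$, height $z_3$, longitude $\theta$ and caps $S_\pm=\{\pm z_3\ge\frac12\}$. Define smooth functions $\alpha,\beta$ on $S^2$ by
$$(\alpha,\beta)=R(z_3)(\cos\theta,\sin\theta).$$
Here $R$ is even, smooth on $(-1,1)$, nonincreasing on $[0,1]$, equal to $\pi^{-1/2}$ on $[-\frac12,\frac12]$, and equal to $\sqrt{1-z_3^2}$ near $\pm1$. This map sends the two caps, with opposite orientations, onto a disc of area $1$, and collapses the band between them to a circle. Thus
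$$d\alpha\wedge d\beta=\mu_+-\mu_-,$$
where $\mu_\pm$ is a probability measure with smooth density supported in $S_\pm$.

Fix a smooth function $\chi$ on $S^2$ equal to $1$ on $S_+$ and to $0$ on $S_-$. For $z\in S^2$ set
$$F_z=F+\chi(z)(F'-F),\qquad G_z=G+\chi(z)(G'-G).$$

**Constants.** The letter $C$ denotes constants depending only on $M,\omega,F,G$ and the fixed choices above. "Small $\delta$" means small in terms of these data alone. The letter $L$ denotes constants that may also depend on $F',G'$. Neither kind depends on the pair $(r,u)$ below.

**Solutions.** For $r\in[0,\delta]$ and $u:S^2\to M$ put
$$Du=du-r\big(X_{F_z}(u)\,d\alpha+X_{G_z}(u)\,d\beta\big),\qquad \bar u=\int u\,d\mu_-\in\mathbb R^N.$$
Let $\mathcal B$ be the set of null-homotopic maps $u\in W^{1,4}(S^2,M)$ with $u(S^2)\subset U$ and $|\bar u-x_0|<\rho$. Since $W^{1,4}\subset C^0$, this is an open subset of the Banach manifold $W^{1,4}(S^2,M)$. Let $Z$ be the set of pairs $(r,u)\in[0,\delta]\times\mathcal B$ such that
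$$Du\circ j=J\,Du,\qquad \Pi(\bar u-x_0)=0. \tag{2}$$

**Proposition.** *For small $\delta$, the set $Z$ contains a pair with $r=\delta$.*

We prove this in Section 4. First we note that solutions are smooth. In a holomorphic coordinate $s+it$, put
$$P=r(\alpha_sF_z+\beta_sG_z),\qquad Q=r(\alpha_tF_z+\beta_tG_z).$$
The first equation of (2) reads $u_t-X_Q=J(u_s-X_P)$. With $Y=(X_P+JX_Q)(z,u(z))$, it gives $u_s=-Ju_t+Y$ and $u_t=Ju_s-JY$. Regard $J(x)$ as an $N\times N$ matrix that vanishes on the normal space. Differentiating and adding, we get
$$u_{ss}+u_{tt}=\partial_t(J(u))\,u_s-\partial_s(J(u))\,u_t+\partial_sY-\partial_t(J(u)Y). \tag{3}$$
For $u\in W^{1,4}$ this holds in distributions, because the identity $\partial_t(Au_s)-\partial_s(Au_t)=A_tu_s-A_su_t$ extends to $A,u\in W^{1,4}$ by approximation.

The right side of (3) is a smooth function of $(z,u,du)$, at most quadratic in $du$. So (A) gives $u\in W^{2,2}$. Then $du\in L^p$ for all finite $p$, so $u\in W^{2,p}$, and by induction $u$ is smooth.

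## 3. Proof of the theorem

**Lemma 1.** *Every $(r,u)\in Z$ satisfies*
$$C^{-1}\|Du\|_2^2\ \le\ r^2\Big(m'-\int h(u)\,d\mu_-\Big)+Cr\delta^3, \tag{4}$$
$$\|Du\|_2\le C\delta,\qquad \|u-x_0\|_{L^2(\mu_-)}\le C\delta. \tag{5}$$

*Proof.* Put $v=u_s-X_P$, so that $Jv=u_t-X_Q$. Then
$$
\begin{aligned}
\omega(v,Jv)&=\omega(u_s,u_t)+dQ(u_s)-dP(u_t)+\{P,Q\}\\
&=\omega(u_s,u_t)+\big(\partial_s[Q(z,u)]-\partial_t[P(z,u)]\big)+\{P,Q\}-(Q_s-P_t),
\end{aligned}
$$
where $Q_s,P_t$ are derivatives in the variable $z$ alone. Multiply by $ds\wedge dt$ and integrate over $S^2$. The left side gives at least $C^{-1}\|Du\|_2^2$. The four terms on the right give the following global forms.

1. The form $u^*\omega$. Its integral is zero because $u$ is null-homotopic.
2. The form $r\,d\big(F_z(u)\,d\alpha+G_z(u)\,d\beta\big)$. Its integral is zero by Stokes' formula.
3. The form $r^2\{F_z,G_z\}(u)\,d\alpha\wedge d\beta$. Its integral is $r^2\int\{F',G'\}(u)\,d\mu_+-r^2\int h(u)\,d\mu_-$.
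4. The form $-r\,d\chi\wedge\big((F'-F)(u)\,d\alpha+(G'-G)(u)\,d\beta\big)$. Its integral is at most $Cr\delta^3$.

This proves (4). Since $m'\le m$ and $r\le\delta$, the first bound in (5) follows.

On $S_-$ only the fixed functions $F,G$ enter $Du$, so $|du|\le|Du|+C\delta$ there. Poincaré's inequality on the cap gives
$$\|u-\bar u\|_{L^2(\mu_-)}\le C\|du\|_{L^2(S_-)}\le C\delta.$$
By (1), and because $u$ takes values in $M$,
$$|\bar u-x_0|=\operatorname{dist}(\bar u,M)\le\|u-\bar u\|_{L^2(\mu_-)}.$$
These two estimates give the second bound in (5). ∎

*Proof of the Theorem.* Take $(\delta,u)\in Z$ from the Proposition. Since $dh(x_0)=0$, we have $h(x)\ge m-C|x-x_0|^2$ on $\overline U$. By (5), $\int h(u)\,d\mu_-\ge m-C\delta^2$. Now (4) gives
$$0\le\delta^2(m'-m+C\delta^2)+C\delta^4 .$$
Hence $m'\ge m-C\delta^2=m-C\varepsilon^{2/3}$. ∎

## 4. Existence of a solution

**Lemma 2.** *For small $\delta$, the set $Z$ is compact.*

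*Proof.* Let $(r,u)\in Z$.

*Step 1: $u$ stays in a fixed compact subset of $U$.* This step is needed only when $M$ is open. Fix $f\in C_c^\infty(U)$ equal to $1$ near $K$. The form $df\circ J$ has compact support in $U\setminus K$. Using a partition of unity and cut-off coordinates, write it as a finite sum $\sum a_i\,db_i$ with $a_i,b_i\in C_c^\infty(U\setminus K)$. Put $A_i=a_i\circ u$ and $B_i=b_i\circ u$.

Wherever $u\notin K$, we have $Du=du$ and $u_s=-Ju_t$. Therefore, everywhere,
$$|dA_i|,\,|dB_i|\le C|Du|,\qquad \partial_s(f\circ u)=-\sum A_i\,\partial_tB_i .$$
For distinct $p,q\in S^2$, identify $S^2\setminus\{p,q\}$ holomorphically with the cylinder $\mathbb R\times(\mathbb R/2\pi\mathbb Z)$, with coordinates $(s,t)$. On each circle $s=\text{const}$, subtracting the mean of $A_i$ and applying Wirtinger's inequality gives
$$\Big|\oint A_i\,\partial_tB_i\,dt\Big|\le\|\partial_tA_i\|_{L^2(S^1)}\|\partial_tB_i\|_{L^2(S^1)}.$$
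Integrate in $s$. By the conformal invariance of the Dirichlet integral and (5),
$$2\pi|f(u(q))-f(u(p))|\le\sum\|dA_i\|_2\|dB_i\|_2\le C\delta^2.$$
By (5) we can choose $p$ with $|u(p)-x_0|\le C\delta$. For small $\delta$ we then have $f(u(p))=1$, and so $f(u(q))>0$ for all $q$. Thus $u(S^2)\subset\operatorname{supp}f$.

*Step 2: $u$ is bounded in $W^{2,2}$.* The terms of (3) that are quadratic in $du$ involve $J$ but not $F',G'$. Using a fixed finite atlas and $|du|\le|Du|+L$, we obtain
$$|\Delta u|\le C|du|^2+L(1+|du|)\le C|Du|^2+L.$$
By (5), $\|du\|_2\le L$. The definition of $Du$ and (A) then give
$$\|Du\|_{W^{1,2}}\le C\|u\|_{W^{2,2}}+L(1+\|du\|_2)\le C\|\Delta u\|_2+L.$$
Combining these bounds with (B) and (5),
$$\|\Delta u\|_2\le C\|Du\|_4^2+L\le C\|Du\|_2\|Du\|_{W^{1,2}}+L\le C\delta\,\|\Delta u\|_2+L.$$
The last constant $C$ does not depend on $F',G'$. Once $C\delta\le\frac12$, we get $\|\Delta u\|_2\le L$, and hence $\|u\|_{W^{2,2}}\le L$.

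*Conclusion.* The embedding $W^{2,2}\subset W^{1,4}$ is compact. So every sequence in $Z$ has a subsequence converging in $[0,\delta]\times W^{1,4}$, and in particular uniformly. The limit is null-homotopic and satisfies (2). Its image lies in $\operatorname{supp}f\subset U$, and (5) gives $|\bar u-x_0|\le C\delta<\rho$. Hence the limit belongs to $Z$. ∎

*Proof of the Proposition.* The set $Z$ is the zero set of the smooth section
$$\Phi(r,u)=\big(Du+J\,Du\circ j,\ \Pi(\bar u-x_0)\big)$$
of the Banach bundle over $[0,\delta]\times\mathcal B$ with fibres
$$\mathcal E_u=L^4(\Lambda^{0,1}S^2\otimes_{\mathbb C}u^*TM)\times T_{x_0}M.$$

*The index is zero.* At a point of $Z$, the map $u$ is smooth and null-homotopic, so the complex bundle $u^*TM$ is trivial. In a trivialization, the $u$-derivative of the first component of $\Phi$ is $2\bar\partial$, acting on $\mathbb C^n$-valued functions, plus a term of order zero. That term is a compact operator, so by (C) this derivative is Fredholm of real index $2n$. The second component has $2n$-dimensional target. Hence $\partial_u\Phi$ is Fredholm of index $0$.

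*At $r=0$ there is exactly one zero, and it is regular.* For $r=0$, (4) forces $u$ to be constant, and (1) then forces $u\equiv x_0$. This constant map is a solution. There $\partial_u\Phi$ is $\xi\mapsto(2\bar\partial\xi,\int\xi\,d\mu_-)$, which is invertible by (C).

*Parity.* Suppose that $Z$ has no point with $r=\delta$. Each $\mathcal E_u$ is a subspace of the fixed Banach space
$$\mathcal F=L^4(T^*S^2\otimes\mathbb R^N)\times T_{x_0}M.$$
Projecting pointwise onto $T_uM$ and taking the $(0,1)$-part defines projections $\pi_u:\mathcal F\to\mathcal E_u$ that depend smoothly on $u$. Since $Z$ is compact and surjectivity is an open condition, there is a finite-dimensional subspace $V\subset\mathcal F$ such that
$$\operatorname{im}\partial_u\Phi+\pi_uV=\mathcal E_u\quad\text{at every point of }Z.$$
By the implicit function theorem, the triples $(r,u,w)$ near $Z\times\{0\}$ with $w\in V$ and $\Phi(r,u)=\pi_uw$ form a manifold $\mathcal M$ of dimension $\dim V+1$. Its boundary is the part where $r=0$.

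Choose a compact neighbourhood $\mathcal N$ of $Z\times\{0\}$ in $\mathcal M$, and let $\mathcal N_w$ be its fibre over $w\in V$. Since $\mathcal N_0=Z\times\{0\}$, compactness shows that $\mathcal N_w$ lies in any prescribed neighbourhood of $Z\times\{0\}$ once $w$ is small. So for small $w$, the fibre $\mathcal N_w$ lies in the interior of $\mathcal N$ relative to $\mathcal M$. By the implicit function theorem at the regular zero $(0,x_0)$, it also contains exactly one point with $r=0$.

By Sard's theorem we may take such a $w$ to be a regular value of both $\mathcal M\to V$ and $\partial\mathcal M\to V$. Then $\mathcal N_w$ is a compact one-manifold with exactly one boundary point, which is impossible. ∎

This completes the proof of the Theorem.
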